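\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\cS}{{\mathcal S}}

\begin{document}
\onecolumn
\title{A Short Proof of the Capacity Theorem for the Symmetric Injective
$K$-User Deterministic Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the capacity theorem of Kiamari and Avestimehr for
the symmetric injective $K$-user Deterministic Interference Channel (DIC).
In place of splitting a message into common and private parts, we attach it
to a randomly chosen cloud center. A single union bound then applies to all
real values of the cloud rates, and Farkas' lemma turns it into exactly the
inequalities of the theorem, with no redundant ones to remove. The converse
reads the cloud rates off the given code. We state the theorem with a
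time-sharing variable, which the original statement omits, and show by an
example that this correction is necessary.
\end{abstract}

\section{Introduction}\label{intro}

The deterministic interference channel (DIC) of El Gamal and
Costa~\cite{elgamal} is one of the few models of interference whose capacity
region is known exactly. Gou and Jafar~\cite{gou} extended the two-user result
to the symmetric injective channel with three users, by Fourier--Motzkin
elimination. Kiamari and Avestimehr~\cite{ka} then found the family of
inequalities that describes the region for any number $K$ of users.

This paper gives a simpler proof of their theorem. The proof in~\cite{ka}
starts from the Han--Kobayashi (HK) scheme~\cite{hk}, which splits the rate
$R_i$ into a common rate $r_i$ and a private rate $R_i-r_i$. Splitting forces
$0\le r_i\le R_i$. Because of these side constraints, eliminating the $r_i$'s
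produces many inequalities that do not appear in the theorem. Most
of~\cite{ka} is a proof that they are redundant, through two procedures that
redistribute their coefficients and six supporting claims.

For achievability, we use a code that has no such side constraints. User $i$
draws $\lceil 2^{nr_i}\rceil$ cloud centers, and each of its messages picks
one of them at random. This makes sense for every real $r_i$: if $r_i>R_i$
most centers go unused, and if $r_i<0$ there is just one. The error analysis
does not distinguish these cases. Since the $r_i$'s are free, their
elimination yields the inequalities of the theorem and no others. For the
converse, we check that the normalized interference entropies of any reliable
code solve the same linear system. Besides elementary facts on entropy and
convexity, the proof uses only Farkas' lemma, Fano's inequality, and the law
of large numbers.

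Several ingredients have precedents. The closest is the work of Raja,
Prabhakaran, and Viswanath~\cite{rpv} on the two-user compound interference
channel. They allow negative split rates in the description of their inner
bound and study its projection by linear programming; their code still splits
messages, so a separate lemma is needed to return to nonnegative rates.
Muramatsu~\cite{muramatsu} showed, with codes built from
constrained-random-number generators, that the two-user HK region can be
achieved without rate splitting. Apart from the random choice of centers, our
code is superposition coding with nonunique decoding of the interference, as
in Chong, Motani, Garg, and El Gamal~\cite{cmge}. Elimination of auxiliary
rates through a dual integer system appears in~\cite{shirani}. The entropy
estimates in our converse are those of~\cite{elgamal,gou,ka}, and the
normalized interference entropy is the disturbance rate of Bandemer and
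El Gamal~\cite{bandemer}. What we add is the observation that random centers
give the unconstrained system directly, for every $K$.

Section~\ref{model} describes the channel and states the theorem.
Sections~\ref{ach} and~\ref{conv} prove its two directions, and the Appendix
contains the example on time sharing.

\section{System Model and Main Result}\label{model}

Write $[K]\triangleq\{1,\dots,K\}$. For $\cS\subseteq[K]$, let
$\cS^c\triangleq[K]\setminus\cS$, let $I_\cS$ be the indicator function of
$\cS$, and let $V_\cS\triangleq(V_j)_{j\in\cS}$. All alphabets are finite and
logarithms are in base $2$. The inputs $X_1,\dots,X_K$ determine the
interference signals and the outputs through
\begin{equation}\label{channel}
V_i=g_i(X_i),\qquad Y_i=f_i\big(X_i,(V_j)_{j\ne i}\big),\qquad i\in[K].
\end{equation}
We assume that the channel is \emph{injective}: for each $i$, the tuple
$(V_j)_{j\ne i}$ is a function of $(X_i,Y_i)$. The maps $f_i$ and $g_i$ act on
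sequences letter by letter.

In a code of length $n$, transmitter $i$ encodes a message $W_i$, uniform on
$[M_i]$, into $X_i^n$, and receiver $i$ estimates $W_i$ from $Y_i^n$. The
messages are independent. The capacity region $\mathcal C$ is the set of
$R\in\mathbb R_{\ge0}^K$ such that, for every $\delta>0$, there are codes with
$M_i\ge2^{n(R_i-\delta)}$ for all $i$ whose average error probability tends to
zero as $n\to\infty$.

Let $\mathcal P$ be the set of distributions $p=p(q)\prod_{i=1}^Kp(x_i|q)$,
where the time-sharing variable $Q$ takes finitely many values.

\begin{theorem}[Kiamari and Avestimehr~\cite{ka}, with time sharing]\label{main}
The symmetric injective $K$-user DIC has capacity region
$\mathcal C=\bigcup_{p\in\mathcal P}\mathcal A_p$. Here $\mathcal A_p$ is the
set of $R\in\mathbb R_{\ge0}^K$ such that
\begin{equation}\label{bounds}
\sum_{i=1}^Ka_iR_i\le\sum_{i=1}^K\sum_{j=1}^{a_i}H(Y_i|V_{\cS_{i,j}^c},Q)
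\end{equation}
for all integers $a_i\ge0$ and all sets $\cS_{i,j}\subseteq[K]$ with
\begin{equation}\label{balance}
\sum_{i=1}^K\sum_{j=1}^{a_i}I_{\cS_{i,j}}(m)=a_m,\qquad\forall m\in[K].
\end{equation}
\end{theorem}

\begin{rem}\label{remQ}
The statement in the 2017 version of~\cite{ka} has no $Q$. Its achievability
half is the case of constant $Q$ in Theorem~\ref{main}. Its converse arrives
at entropies averaged over time, which are entropies conditioned on $Q$, and
then appeals to convexity to replace them by those of one product
distribution. That last step fails in general. For every $K\ge2$, the Appendix
gives an achievable point outside even the closed convex hull of the regions
with constant $Q$. The theorem must therefore be read as stated here.
\end{rem}

Both directions of the proof go through the following linear system in
unknowns $r_1,\dots,r_K\in\mathbb R$:
\begin{equation}\label{system}
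R_i-r_i+\sum_{j\in\cS}r_j\le H(Y_i|V_{\cS^c},Q),
\qquad\forall i\in[K],\ \forall\cS\subseteq[K].
\end{equation}
These are the HK decoding conditions of~\cite{gou,ka}, without the constraints
$0\le r_i\le R_i$.

\section{Achievability}\label{ach}

Fix $p\in\mathcal P$, and suppose that $R\in\mathbb R_{\ge0}^K$ and
$r\in\mathbb R^K$ satisfy~(\ref{system}). We first show that $R\in\mathcal C$,
and then that every $R\in\mathcal A_p$ admits such an $r$. We also write $p$
for the induced distributions and their memoryless extensions. Given
$\delta>0$, put $M_j\triangleq\lceil2^{n(R_j-\delta)}\rceil$ and
$L_j\triangleq\lceil2^{nr_j}\rceil$. Whatever the sign or size of $r_j$,
\begin{equation}\label{ceil}
M_j-1\le2^{n(R_j-\delta)},\qquad L_j-1\le2^{nr_j}\le L_j.
\end{equation}

\noindent\textbf{Codeword Generation:} Draw $Q^n\sim p(q^n)$. Given $Q^n$,
each user $j$ independently draws
\begin{enumerate}
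\item independent centers $U_j^n(1),\dots,U_j^n(L_j)$ from $p(v_j^n|Q^n)$;
\item for each message $w\in[M_j]$, an independent uniform label
$\ell_j(w)\in[L_j]$;
\item for each message $w\in[M_j]$, conditionally independently, a codeword
$X_j^n(w)$ from $p(x_j^n|v_j^n,Q^n)$ with $v_j^n=U_j^n(\ell_j(w))$.
\end{enumerate}
Message $w$ is sent as $X_j^n(w)$, and the interference it causes is its
center $U_j^n(\ell_j(w))$.

\medskip
\noindent\textbf{Decoding:} At receiver $i$, say that a pair
$(w,k)\in[M_i]\times\prod_{j=1}^K[L_j]$ \emph{fits} if
\begin{equation}\label{fit}
\ell_i(w)=k_i\qquad\text{and}\qquad
f_i\big(X_i^n(w),(U_j^n(k_j))_{j\ne i}\big)=Y_i^n.
\end{equation}
The receiver outputs $w$ if it is the only message that occurs in a fitting
pair. The true message always fits with the true labels, so an error requires
a fitting pair with a wrong message.

\medskip
\noindent\textbf{Error Probability:} By symmetry of the ensemble, assume that
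every user sends message $1$. Condition on
\[
Z\triangleq\big(Q^n,(\ell_j(1),X_j^n(1))_{j\in[K]}\big),
\]
which determines $V_j^n=U_j^n(\ell_j(1))$ and $Y_i^n$. Given $Z$, all other
centers and labels are still independent, with the distributions from which
they were drawn.

Fix $(w,k)$ with $w\ne1$, and let $\cS=\{j:k_j\ne\ell_j(1)\}$. The first
condition in~(\ref{fit}) has probability $1/L_i$. Given that it holds, the
center $U_j^n(k_j)$ equals $V_j^n$ for $j\notin\cS$ and is a fresh sample from
$p(v_j^n|Q^n)$ for $j\in\cS$, while $X_i^n(w)$ is a fresh sample from
$p(x_i^n|v_i^n,Q^n)$ with $v_i^n=U_i^n(k_i)$. Since the users are independent
given $Q$ under $p$, the value of $f_i$ in~(\ref{fit}) has distribution
$p(y_i^n|V_{\cS^c}^n,Q^n)$. Hence
\[
\Pr\{(w,k)\text{ fits}\mid Z\}=\frac1{L_i}\,p(Y_i^n|V_{\cS^c}^n,Q^n).
\]
Each $\cS$ arises from $(M_i-1)\prod_{j\in\cS}(L_j-1)$ such pairs, so
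\begin{equation}\label{union}
\begin{aligned}
\Pr\{\text{receiver $i$ errs}\mid Z\}
&\overset{(a)}{\le}\sum_{\cS\subseteq[K]}
2^{n(R_i-\delta-r_i+\sum_{j\in\cS}r_j)}\,p(Y_i^n|V_{\cS^c}^n,Q^n)\\
&\overset{(b)}{\le}\sum_{\cS\subseteq[K]}
2^{n(H(Y_i|V_{\cS^c},Q)-\delta)}\,p(Y_i^n|V_{\cS^c}^n,Q^n),
\end{aligned}
\end{equation}
where $(a)$ is the union bound together with~(\ref{ceil}), and $(b)$
is~(\ref{system}). The letters of $(Q^n,X_1^n(1),\dots,X_K^n(1))$ are i.i.d.\
with distribution $p$. By the law of large numbers,
$-\frac1n\log p(Y_i^n|V_{\cS^c}^n,Q^n)\to H(Y_i|V_{\cS^c},Q)$ in probability,
so the last sum tends to zero in probability. The left side of~(\ref{union})
is at most $1$, so its expectation tends to zero. Summing over $i$ and
choosing a code no worse than the ensemble average, we obtain
$R\in\mathcal C$.

\medskip
The next lemma now gives $\mathcal A_p\subseteq\mathcal C$.

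\begin{lem}\label{dual}
Let $p\in\mathcal P$ and $R\in\mathbb R^K$. System~(\ref{system}) has a
solution $r\in\mathbb R^K$ if and only if~(\ref{bounds}) holds for all $a_i$'s
and $\cS_{i,j}$'s satisfying~(\ref{balance}).
\end{lem}

\begin{proof}
Write~(\ref{system}) as $\mathbf Br\le b$, with rows indexed by the pairs
$(i,\cS)$ and
\[
\mathbf B_{(i,\cS),m}=I_\cS(m)-I_{\{i\}}(m),\qquad
b_{i,\cS}=H(Y_i|V_{\cS^c},Q)-R_i.
\]
Farkas' lemma~\cite[Sec.~7.3]{schrijver} states that $\mathbf Br\le b$ has a
real solution if and only if $c^{\mathsf T}b\ge0$ for every $c\ge0$ with
$c^{\mathsf T}\mathbf B=0$. Since $\mathbf B$ has integer entries, the cone of
these $c$ is generated by integer vectors, and it suffices to test those.

An integer vector $c\ge0$ is the same thing as a choice, for each $i$, of an
unordered list $\cS_{i,1},\dots,\cS_{i,a_i}$ in which $\cS$ occurs $c_{i,\cS}$
times, where $a_i=\sum_\cS c_{i,\cS}$. In this notation,
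$c^{\mathsf T}\mathbf B=0$ is~(\ref{balance}) and $c^{\mathsf T}b\ge0$
is~(\ref{bounds}).
\end{proof}

\section{Converse}\label{conv}

Let $R\in\mathcal C$ and $\delta>0$. By Fano's inequality, for some $n$ there
is a code with $n(R_i-2\delta)\le I(X_i^n;Y_i^n)$ for all $i$. Take $Q$
uniform on $[n]$ and independent of the messages, and let $X_j$ be the $Q$th
letter of $X_j^n$. The codewords of different users are independent, so the
distribution $p_\delta$ of $(Q,X_1,\dots,X_K)$ lies in $\mathcal P$. Set
\[
r_j\triangleq\frac1nH(V_j^n).
\]
For every $i\in[K]$ and $\cS\subseteq[K]$,
\begin{equation}\label{chain}
\begin{aligned}
n(R_i-2\delta)
&\overset{(a)}{\le}H(Y_i^n)-\sum_{j\ne i}H(V_j^n)\\
&\le H(Y_i^n|V_{\cS^c}^n)+\sum_{j\notin\cS}H(V_j^n)-\sum_{j\ne i}H(V_j^n)\\
&\overset{(b)}{\le}n\Big(H(Y_i|V_{\cS^c},Q)+r_i-\sum_{j\in\cS}r_j\Big).
\end{aligned}
\end{equation}
In $(a)$ we used $H(Y_i^n|X_i^n)=\sum_{j\ne i}H(V_j^n)$, which holds by
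injectivity and independence. In $(b)$ we used the chain rule and dropped
conditioning. Thus $r$ solves~(\ref{system}) for the distribution $p_\delta$
and the rates $R_i-2\delta$. By Lemma~\ref{dual}, these rates satisfy all the
inequalities~(\ref{bounds}) for $p_\delta$.

It remains to let $\delta\to0$. The inequalities depend on $p$ only through
the vector $h(p)\triangleq\big(H(Y_i|V_{\cS^c},Q)\big)_{i,\cS}\in\mathbb
R^{K2^K}$. The set $h(\mathcal P)$ is the convex hull of a continuous image of
the compact set of product distributions, so it is compact. Hence
$h(p_\delta)\to h(p)$ for some $p\in\mathcal P$ along a sequence $\delta\to0$.
Each inequality~(\ref{bounds}) passes to the limit, so $R\in\mathcal A_p$.
This completes the proof of Theorem~\ref{main}.\hfill$\square$

\section{Conclusion}

The capacity theorem for the symmetric injective $K$-user DIC rests on one
linear system in $K$ free real variables. Every solution gives a code, every
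reliable code gives an approximate solution, and the inequalities of Kiamari
and Avestimehr are the Farkas conditions for solvability. Injectivity enters
only once, in step $(a)$ of~(\ref{chain}). In particular, $\mathcal A_p$ is
achievable for every channel of the form~(\ref{channel}).

\appendices
\section{Time Sharing Cannot Be Omitted}

This example supports Remark~\ref{remQ} and is not used in the proof of
Theorem~\ref{main}. Let $K=2$ and
$V_j=X_j=(B_j,T_j)\in\{1,2\}\times\mathbb F_2^{12}$, and for $i=1,2$ let
\[
Y_i=\begin{cases}
(B_1,B_2,T_1,T_2)&\text{if }B_1=B_2=i,\\
(B_1,B_2,T_1+T_2)&\text{otherwise.}
\end{cases}
\]
The pair $(X_i,Y_i)$ determines the other input, so the channel is injective.

Take a product distribution and a constant $Q$. With $a_1=a_2=1$,
$\cS_{1,1}=\{1,2\}$, and $\cS_{2,1}=\emptyset$, inequality~(\ref{bounds})
reads $R_1+R_2\le H(Y_1)$. Exchanging the two sets gives $R_1+R_2\le H(Y_2)$.
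Put $\pi_i\triangleq\Pr\{B_1=B_2=i\}$. Conditioning on $(B_1,B_2)$ gives
$H(Y_i)\le2+12+12\pi_i$. By independence,
\[
\pi_1\pi_2=\prod_{j=1}^2\Pr\{B_j=1\}\Pr\{B_j=2\}\le\frac1{16},
\]
so $\min(\pi_1,\pi_2)\le1/4$. Therefore $R_1+R_2\le17$ on every region with
constant $Q$, and hence on the closed convex hull of their union.

Now use the channel twice. For messages $s,s',t\in\mathbb F_2^{12}$, user 1
sends $(1,s)$ and then $(2,s')$, while user 2 sends $(1,t)$ and then $(2,t)$.
Receiver 1 sees $(s,t)$ and then $s'+t$, from which it recovers $(s,s')$.
Receiver 2 sees $t$ in the second use. The pair $(R_1,R_2)=(12,6)$ is thus
achievable with zero error, and its sum is $18>17$.

For $K>2$, add users $j\ge3$ with constant $V_j$, output $Y_j=(V_1,V_2)$, and
rate zero, and take $a_j=0$ for these users.

\end{document}
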